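\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}

\title{On an inverse theorem for sumsets of dissociated sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
Shkredov proved that if $Q$ lies in the sumset of a dissociated subset of $\mathbf{F}_2^n$ with itself, and the equation
$$
q_1+\dots+q_p=q_{p+1}+\dots+q_{2p},\qquad q_i\in Q,
$$
has nearly as many solutions as possible, then much of $Q$ is a disjoint union of large sumsets. We give a short proof, based on Khintchine's inequality and a count of four-cycles. It needs weaker hypotheses and covers a larger part of $Q$. We also show that one coefficient in the supplementary assertion of the original theorem is wrong, and we prove that assertion with an asymptotically optimal coefficient.
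}

\section{Introduction.}

Let $G=\mathbf{F}_2^n$ and $N=|G|$. For $A\subseteq G$ with $|A|=\delta N$ and for $0<\alpha\le\delta$, put
$$
\widehat A(r)=\sum_{x\in A}(-1)^{r\cdot x},\qquad
\mathcal R_\alpha=\{r\in G:\ |\widehat A(r)|\ge\alpha N\}.
$$
A set $\La\subseteq G$ is {\it dissociated} if none of its nonempty subsets has sum zero. We write $\La\in\mathbf\La(k)$ if this holds for subsets with at most $k$ elements. The set of sums of $d$ distinct elements of $\La$ is $d\dot\La$. All logarithms are binary.

Chang \cite{Chang} showed that a dissociated subset of $\mathcal R_\alpha$ has $O((\delta/\alpha)^2\log(1/\delta))$ elements, and Bourgain \cite{Bourgain} obtained a corresponding bound for $|d\dot\La\cap\mathcal R_\alpha|$. In \cite{Sh}, Shkredov approached Bourgain's result through the quantity
$$
T_p(Q)=|\{(q_1,\dots,q_{2p})\in Q^{2p}:\ q_1+\dots+q_{2p}=0\}|.
$$
He proved that $T_p(Q)\le (Cp)^{dp}|Q|^p$ for $Q\subseteq d\dot\La$, where $C$ is absolute. His main result, \cite[Theorem 4.9]{Sh}, describes the sets which come close to this bound when $d=2$.

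\begin{definition}
A {\it packing} in $Q\subseteq2\dot\La$ is a family of pairs $(\cL_i,\cL_i')$ of subsets of $\La$ such that $\cL_i\cap\cL_j'=\emptyset$ for all $i,j$, and the sets $\cL_i+\cL_i'$ are pairwise disjoint subsets of $Q$. Its {\it size} is $\sum_i|\cL_i+\cL_i'|$.
\end{definition}

\begin{theorem}[Shkredov, with a corrected coefficient $\kappa$]\label{t:Sh}
Let $K\ge1$, $0<\eta\le1/2$, and let $p\ge2^{30}K/\eta$ be an integer. Let $\La\in\mathbf\La(4p)$, and let $Q\subseteq2\dot\La$ be a nonempty set with
\begin{equation}\label{e:large}
T_p(Q)\ge p^{2p}|Q|^p/K^p .
\end{equation}
$1)$ If $|Q|\ge2^{60+2/\eta}K^{17}p^3|\La|$, then $Q$ has a packing of size at least $|Q|/(16K^9)$ with
\begin{equation}\label{e:first}
|\cL_i|\ge\frac{\log\big(|Q|/(16K^9|\La|)\big)}{2^{10}\log(2^{20}K)},\qquad
|\cL_i'|\ge\frac1{2^{10}p^2}\left(\frac{|Q|}{K^9|\La|}\right)^{\eta}.
\end{equation}
$2)$ Put $\kappa=1/(32+4\log K)$. If
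\begin{equation}\label{e:cond}
\log\frac{|Q|}{16K^9p|\La|}\ge2^{20}\log(2^{10}K)\log p,
\end{equation}
then $Q$ has a packing of size at least $|Q|/(16K^9)$ with
\begin{equation}\label{e:second}
|\cL_i|\ge\min\left\{\frac{p}{2^{18}K},\ \kappa\log\frac{|Q|}{16K^9p}\right\},\qquad
|\cL_i'|\ge\frac1{32p^2}\left(\frac{|Q|}{K^9|\La|}\right)^{1/2}.
\end{equation}
\end{theorem}

The statement in \cite{Sh} allows $K<1$, with $\max\{1,K\}$ in place of $K$ everywhere outside (\ref{e:large}); this follows from the case $K=1$. Its first part has two more restrictions, which we shall not need: $p\le\log|\La|/\log\log|\La|$, and an extra factor exceeding $|\La|^\eta$ in the lower bound for $|Q|$.

The second part is printed in \cite{Sh} with $\kappa=1/32$ for every $K$. {\it In that form it is false for $K>2^{13}$.} Indeed, Proposition \ref{p:example} shows that $\kappa\le1/(4\log K-20)$ is necessary for $K>32$. Our value of $\kappa$ equals the printed one at $K=1$ and is asymptotically optimal as $K\to\infty$. For $1<K\le2^{13}$ it is at least $1/84$, and we do not decide whether $1/32$ is admissible in this range.

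The only earlier proof known to us is the original one. It passes to a connected subset of $Q$, bounds $T_p$ by sums of permanents with the help of the Frobenius--K\"onig theorem, sorts the fibres of $Q$ dyadically, selects almost disjoint tuples of fibres, and applies a lemma of Bombieri. None of these steps occurs below. We regard $Q$ as a graph and remove complete bipartite subgraphs for as long as we can. The remainder has few four-cycles (section \ref{s:graphs}), and so its $T_p$ is small (section \ref{s:moments}). By the triangle inequality, many edges were removed (section \ref{s:inverse}). The argument gives $|Q|/(16K)$ in place of $|Q|/(16K^9)$.

The tools are classical, and we prove all of them. The last bound in Lemma \ref{l:cut} is a form of Bonami's inequality \cite{Bonami}. Proposition \ref{p:moment} is a weak but explicit form of the Hanson--Wright inequality \cite{HW}, for which averaging over cuts is a standard device \cite{RV}. Four-cycles are known to govern the asymptotic normality of the quadratic form of a graph in random signs \cite{BDM,BDMM}. Lemma \ref{l:KST} is the argument of K\H ov\'ari, S\'os and Tur\'an \cite{KST}; see also \cite[Lemma 2]{Nik}. We apply it to the neighbourhood of a vertex, in the spirit of dependent random choice \cite{FS}. Dense and complete bipartite subgraphs are obtained from a large eigenvalue, by other methods, in \cite{LLZ,LLLZ}. From \cite{Sh} we retain the count of pairings, the passage to a cut, the fibres $D_a$ and their intersections, the greedy removal, and the idea of a random example.

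For completeness, the Appendix deduces the two direct estimates of \cite{Sh} from Lemma \ref{l:Kh}.

\section{An elementary bound for $T_p$.}\label{s:moments}

Let $p$ be a positive integer and $\La\in\mathbf\La(4p)$. An element $a+b$ of $2\dot\La$ determines the pair $\{a,b\}$, so we may identify $Q\subseteq2\dot\La$ with a graph on $\La$ having $|Q|$ edges. Let $\eps_a$, $a\in\La$, be independent uniform signs. Write $\|f\|_r=(\E|f|^r)^{1/r}$ and
$$
f_Q=\sum_{\{a,b\}\in Q}\eps_a\eps_b .
$$
Since $\La\in\mathbf\La(4p)$, a sequence of $2p$ edges has sum zero exactly when it covers each vertex an even number of times. Therefore
\begin{equation}\label{e:norm}
T_p(Q)=\|f_Q\|_{2p}^{2p}.
\end{equation}

\begin{lemma}[Khintchine]\label{l:Kh}
Let $U\subseteq\La$, and let $h_a$, $a\in U$, be real functions of the signs outside $U$. Then
$$
\Big\|\sum_{a\in U}\eps_ah_a\Big\|_{2p}^2\le p\,\Big\|\sum_{a\in U}h_a^2\Big\|_p\le p\sum_{a\in U}\|h_a\|_{2p}^2 .
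$$
\end{lemma}

\begin{proof}
Expand $(\sum\eps_ah_a)^{2p}$ and average over the signs in $U$. A term $h_{a_1}\cdots h_{a_{2p}}$ survives only if its $2p$ positions can be split into pairs with equal indices, and then it is nonnegative. There are $1\cdot3\cdots(2p-1)\le p^p$ pairings, so the average is at most $p^p(\sum h_a^2)^p$. Averaging over the other signs gives the first bound. The second is the triangle inequality.
\end{proof}

A {\it cut} is a partition $\La=U\sqcup V$. Given a real form $f=\sum_{\{a,b\}}c_{ab}\eps_a\eps_b$, summed over two-element subsets of $\La$, let $f^U$ be the sum of the terms with exactly one index in $U$. By orthogonality, $\|f\|_2^2=\sum_{\{a,b\}}c_{ab}^2$.

\begin{lemma}\label{l:cut}
We have $\|f^U\|_{2p}\le p\|f^U\|_2$ for every cut, and $\|f\|_{2p}\le2\|f^U\|_{2p}$ for some cut. Moreover, $\|f\|_p\le(p+1)\|f\|_2$.
\end{lemma}

\begin{proof}
For the first bound, apply Lemma \ref{l:Kh} to $f^U=\sum_{a\in U}\eps_a\sum_{b\in V}c_{ab}\eps_b$ and then to each inner sum. The second holds because the average of $f^U$ over all $U\subseteq\La$ is $f/2$. Together they give $\|f\|_{2k}\le2k\|f\|_2$ for every positive integer $k$. Now take $k=\lceil p/2\rceil$.
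\end{proof}

Let $R$ be a bipartite graph between the sides $U,V$ of a cut. For $a\in U$ let $D_a\subseteq V$ be the set of its neighbours, and put
$$
C(R)=\sum_{a,b\in U}|D_a\cap D_b|^2 .
$$
This counts the labelled four-cycles of $R$, degenerate ones included.

\begin{proposition}\label{p:moment}
We have $\|f_R\|_{2p}^2\le p|R|+p(p+1)\sqrt{2C(R)}$.
\end{proposition}

\begin{proof}
Write $f_R=\sum_{x\in V}\eps_xh_x$, where $h_x=\sum_{a:\,x\in D_a}\eps_a$. Then
$$
\sum_{x\in V}h_x^2=|R|+g,\qquad g=2\sum_{\{a,b\}\subseteq U}|D_a\cap D_b|\,\eps_a\eps_b,\qquad \|g\|_2^2\le2C(R).
$$
Lemma \ref{l:Kh} gives $\|f_R\|_{2p}^2\le p|R|+p\|g\|_p$, and Lemma \ref{l:cut} gives $\|g\|_p\le(p+1)\|g\|_2$.
\end{proof}

\section{On graphs without complete bipartite subgraphs.}\label{s:graphs}

In this section $M\ge1$ is real, $s,t$ are positive integers, and $K_{s,t}$ is the complete bipartite graph with parts of sizes $s$ and $t$.

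\begin{lemma}[K\H ov\'ari--S\'os--Tur\'an]\label{l:KST}
Suppose that disjoint nonempty vertex sets $X,Y$ are joined by at least $2|X||Y|/M$ edges, and $|X|\ge sM$. Then some $s$ vertices of $X$ have at least $M^{-s}|Y|$ common neighbours in $Y$.
\end{lemma}

\begin{proof}
Choose an $s$-element subset of $X$ uniformly at random. If $y\in Y$ has $u_y|X|$ neighbours in $X$, then it is adjacent to the whole subset with probability at least
$$
(u_y-s/|X|)_+^s\ge(u_y-1/M)_+^s,
$$
where $z_+=\max\{z,0\}$. The mean of $u_y$ is at least $2/M$. By convexity, the expected number of common neighbours is at least $M^{-s}|Y|$.
\end{proof}

\begin{proposition}\label{p:cycles}
Suppose that
\begin{equation}\label{e:st}
sM^3|\La|\le m,\qquad tM^{s+1}\le\sqrt m .
\end{equation}
Let $R$ be a bipartite graph between the sides $U,V$ of a cut, with at most $m$ edges and with no copy of $K_{s,t}$ in either orientation. Then $C(R)\le6m^2/M^2$.
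\end{proposition}

\begin{proof}
For $a\in U$ put $Y_a=\{b\in U:\ |D_a\cap D_b|\ge2|D_a|/M\}$. At least $2|D_a||Y_a|/M$ edges join $D_a$ to $Y_a$. We claim that
\begin{equation}\label{e:area}
|D_a||Y_a|\le m/M^2 .
\end{equation}
Otherwise the smaller of the two sets has more than $m/(M^2|\La|)\ge sM$ elements, and the larger has more than $\sqrt m/M\ge tM^s$. Lemma \ref{l:KST} would then produce a $K_{s,t}$.

If $b\notin Y_a$ and $a\notin Y_b$, then $|D_a\cap D_b|^2\le4|D_a||D_b|/M^2$. The pairs with $b\in Y_a$ contribute at most $\sum_a|Y_a||D_a|^2$ to $C(R)$, and so do the pairs with $a\in Y_b$. By (\ref{e:area}) and $\sum_a|D_a|\le m$,
\[
C(R)\le\frac{4m^2}{M^2}+2\sum_{a\in U}|Y_a||D_a|^2\le\frac{6m^2}{M^2}.\qedhere
\]
\end{proof}

\section{On subsets of $2\dot\La$ with large $T_p$.}\label{s:inverse}

We first prove the inverse theorem with the sizes of the summands left as parameters.

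\begin{theorem}\label{t:main}
Let $K\ge1$, $M=2^8K$, and let $p\ge M$ be an integer. Let $\La\in\mathbf\La(4p)$, let $Q\subseteq2\dot\La$ satisfy (\ref{e:large}), and put $m=|Q|$. Then for all positive integers $s,t$ satisfying (\ref{e:st}), the set $Q$ has a packing of size at least $m/(16K)$ with $|\cL_i|=s$ and $|\cL_i'|=t$.
\end{theorem}

\begin{proof}
Put $\sigma=p\sqrt{m/K}$. By (\ref{e:large}) and (\ref{e:norm}), we have $\|f_Q\|_{2p}\ge\sigma$. Lemma \ref{l:cut} provides a cut $U\sqcup V$ such that the set $Q'$ of edges of $Q$ crossing it satisfies $\|f_{Q'}\|_{2p}\ge\sigma/2$.

Take a maximal family of edge-disjoint copies of $K_{s,t}$ in $Q'$. Let $P$ be their union and $R=Q'\setminus P$. Since $R$ contains no $K_{s,t}$ and $p\ge M\ge256$, Propositions \ref{p:moment} and \ref{p:cycles} give
$$
\|f_R\|_{2p}^2\le pm+\sqrt{12}\,p(p+1)\frac mM\le\frac{5p^2m}{M}=\frac{5\sigma^2}{256}<\frac{\sigma^2}{49}.
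$$
All edges of $P$ cross the cut, so the first bound of Lemma \ref{l:cut} yields
$$
p\sqrt{|P|}\ge\|f_P\|_{2p}\ge\|f_{Q'}\|_{2p}-\|f_R\|_{2p}\ge\frac\sigma2-\frac\sigma7=\frac{5\sigma}{14}.
$$
Hence $|P|\ge25m/(196K)>m/(8K)$. At least half of the copies have their $s$-element part on the same side of the cut, and these copies form the required packing.
\end{proof}

To obtain Theorem \ref{t:Sh} it remains to choose $s$ and $t$.

\begin{proof}[Proof of Theorem \ref{t:Sh}]
Put $m=|Q|$, $M=2^8K$ and $\Delta=m/|\La|$. Then $p\ge M$, and the hypothesis of either part gives $\Delta\ge pM^4$. Also $\sqrt m\ge\Delta$, because $m\le|\La|^2$. Thus
$$
s=\left\lceil\min\left\{\frac{\Delta}{M^4},\ \frac{\log m}{4\log M}\right\}\right\rceil,\qquad
t=\left\lfloor\frac{m^{1/4}}{M^2}\right\rfloor
$$
are positive integers. They satisfy (\ref{e:st}), since $s\le2\Delta/M^4\le\Delta/M^3$ and $M^{s+1}\le M^2m^{1/4}$. Take the packing from Theorem \ref{t:main}. Its size is at least $m/(16K)\ge m/(16K^9)$.

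We have $t\ge m^{1/4}/(2M^2)\ge\sqrt\Delta/(2p^2)$, which implies both bounds for $|\cL_i'|$. Since $\kappa=1/(4\log M)$, we have $s\ge\min\{p,\kappa\log m\}$, and (\ref{e:second}) follows. Finally, in part $1)$ we have $\Delta\ge2^{64}K^{17}\ge M^8$, so $\Delta/M^4\ge\sqrt\Delta\ge\log\Delta$. Therefore $s\ge\log\Delta/(4\log M)$, and (\ref{e:first}) follows.
\end{proof}

\begin{note}
Part $2)$ used only $p\ge M$ and $\Delta\ge pM^4$. So it also holds under the hypothesis of part $1)$; compare \cite[Note 4.10]{Sh}. Under (\ref{e:cond}) one may even drop the lower bound on $p$. Indeed, if $p<M$, then (\ref{e:second}) allows $|\cL_i|=1$. Take a cut crossed by at least $m/2$ edges, and group these edges at each vertex of $U$ into stars with $\lceil\sqrt\Delta/32\rceil$ leaves. At most $|\La|\sqrt\Delta/32\le m/32$ of them are left over.
\end{note}

We now show that $\kappa$ must depend on $K$. The example develops the sketch in \cite[Note 4.11]{Sh}.

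\begin{proposition}\label{p:example}
Let $K>32$. Part $2)$ of Theorem \ref{t:Sh} fails if $\kappa$ is replaced by any number greater than $1/(4\log K-20)$. In particular, it fails with $\kappa=1/32$ when $K>2^{13}$.
\end{proposition}

\begin{proof}
Fix $\gamma\in(0,1/4)$ and let $r\to\infty$. Let $\La=U\sqcup V$ be a basis of $\mathbf F_2^{2r}$ with $|U|=|V|=r$. Include each edge between $U$ and $V$ in $Q$ independently with probability $\theta=32/K$. Put
$$
s=\left\lceil\frac{(1/2+2\gamma)\log r}{\log K-5}\right\rceil,\qquad t=\lceil r^{1/2-\gamma}\rceil .
$$
The expected number of copies of $K_{s,t}$ is at most
$$
2r^s(er\theta^s/t)^t\le2r^s(er^{-\gamma})^t=o(1).
$$
By Chebyshev's inequality, $\rho=|Q|/r^2$ is at least $16/K$ with probability $1-o(1)$. Fix a graph $Q$ with $\rho\ge16/K$ and with no $K_{s,t}$.

Let $p=\lceil(\log r)^2\rceil$ and $S_U=\sum_{a\in U}\eps_a$, and define $S_V$ likewise. Counting sequences of $p$ distinct indices followed by a permutation of them, we get for large $r$
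$$
\E S_U^{2p}\ge p!\,r(r-1)\cdots(r-p+1)\ge(p/3)^p(3r/4)^p=(pr/4)^p .
$$
Permutations of $U$ and of $V$ preserve the norm of $f_Q$, and the average of the permuted forms is $\rho S_US_V$. Hence
$$
\|f_Q\|_{2p}^2\ge\rho^2\|S_U\|_{2p}^2\|S_V\|_{2p}^2\ge\rho^2p^2r^2/16\ge p^2|Q|/K,
$$
which is (\ref{e:large}). For fixed $\eta$ and large $r$, the inequalities $p\ge2^{30}K/\eta$ and (\ref{e:cond}) hold as well.

A packing satisfying (\ref{e:second}) would have $|\cL_1'|\ge r^{1/2-o(1)}\ge t$ and $|\cL_1|\ge(2\kappa-o(1))\log r$. As $Q$ contains no $K_{s,t}$, this forces $2\kappa\le(1/2+2\gamma)/(\log K-5)$. Now let $\gamma\to0$.
\end{proof}

\begin{note}
The dependence on $K$ is lost in the last display of the proof of \cite[Theorem 4.9]{Sh}. There the pigeonhole principle is applied to the $l$-element subsets of a set of size $p_1$, but the divisor used is $\binom{\lceil\eps p_1\rceil}{l}$. The printed second part does not repeat the inclusion $\cL_i+\cL_i'\subseteq Q$. We have kept it, as that proof does, since otherwise a single balanced cut would satisfy the conclusion.
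\end{note}

\section{Appendix.}

The next two statements contain Proposition 2.7 and Theorem 2.9 of \cite{Sh}, where the constants are $2^8$ and $2^{12}$ in place of $e^2$ and $30$. They are versions of Bonami's inequality and of the level-$d$ inequality (see \cite[Chapter 9]{OD}), and we claim no novelty for them.

\begin{proposition}\label{p:d}
If $\La\in\mathbf\La(2dp)$ and $Q\subseteq d\dot\La$, then $T_p(Q)\le(e^2p)^{dp}|Q|^p$.
\end{proposition}

\begin{proof}
Identify the elements of $Q$ with $d$-element subsets of $\La$, and put $f_Q=\sum_{q\in Q}\prod_{a\in q}\eps_a$. Then (\ref{e:norm}) holds as before. For a colouring $\chi$ of $\La$ in $d$ colours, let $Q_\chi$ consist of those $q\in Q$ which receive every colour. Applying Lemma \ref{l:Kh} to the colour classes in turn, we get $\|f_{Q_\chi}\|_{2p}^2\le p^d|Q_\chi|\le p^d|Q|$. The average of $f_{Q_\chi}$ over all colourings is $(d!/d^d)f_Q$, and $d^d/d!\le e^d$. The triangle inequality now gives the bound.
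\end{proof}

\begin{theorem}
Let $A\subseteq G$, $|A|=\delta N$, $0<\alpha\le\delta$, and let $d$ be an integer with $1\le d\le\log(1/\delta)/4$. If $\La\in\mathbf\La(2\log(1/\delta))$, then
$$
|d\dot\La\cap\mathcal R_\alpha|\le\left(\frac\delta\alpha\right)^2\left(\frac{30\log(1/\delta)}{d}\right)^d .
$$
\end{theorem}

\begin{proof}
Put $Q=d\dot\La\cap\mathcal R_\alpha$ and $p=\lfloor\log(1/\delta)/d\rfloor$. Then $\La\in\mathbf\La(2dp)$ and $\delta^{-1/(2p)}\le2^d$. Let $g(x)=\sum_{q\in Q}\operatorname{sgn}(\widehat A(q))(-1)^{q\cdot x}$. The mean of $g^{2p}$ over $G$ is at most $T_p(Q)$. By H\"older's inequality and Proposition \ref{p:d},
$$
\alpha|Q|\le\frac1N\sum_{x\in A}g(x)\le\delta^{1-1/(2p)}T_p(Q)^{1/(2p)}\le\delta\,(4e^2p)^{d/2}|Q|^{1/2}.
$$
Since $4e^2<30$, the theorem follows.
\end{proof}

\end{document}
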